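\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cN}{{\cal N}}
\title{Absorption spectrum of a discrete Frenkel chain with hyperbolic defects at arbitrary energy, interaction and defect concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The absorption spectrum of a long Frenkel ring with $N$ hyperbolic defects is expressed exactly through an $N\times N$ monodromy matrix. No continuum approximation is made, and the energy, the interaction and the signs of the defects are arbitrary. Kozlov's formula for the absorption wing, derived in the continuum approximation inside the exciton band, is shown to be exact at all energies after averaging over a common displacement of the defects by one lattice period. Without averaging, its error is exponentially small in the density of atoms. The averaged wing is independent of the defect positions if and only if the amplitudes have one sign. For infinitely many positive defects, arranged in any way that has a mean density up to a power-law remainder, the line is exactly Lorentzian on almost every lattice. For Poisson defects this holds on every lattice and for amplitudes of both signs.
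\end{abstract}

\section{Introduction}

When a crystal loses its translation symmetry, the wave vector no longer labels its excitations, and exact spectra become rare. The classical exceptions are the models of Dyson \cite{Dyson} and Lloyd \cite{Lloyd}. In Lloyd's model the site energies are independent Cauchy variables, and averaging gives the energy an imaginary part. The same happens in the Maryland model \cite{GFP,Simon} and for site energies formed linearly from independent Cauchy variables \cite{KozlovLloyd}. Kozlov \cite{Kozlov} proposed a model of another kind, a chain with hyperbolic defects, and calculated its absorption approximately. Here we treat this model exactly.

Two-level atoms occupy the points $z_n=nh$, with density $\rho=1/h$. The transfer amplitude over $m$ sites is $t_m=t_{-m}$. We assume only that it is real and that $\sum|t_m|<\infty$. The exciton band is the range of
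\begin{equation}
T(k)=\sum_m t_me^{-ikmh},\qquad\hbox{and we put}\quad W=T(0).
\end{equation}
The transition energy of atom $n$ is $\epsilon_n=\epsilon(z_n)$, where
\begin{equation}\label{eps}
\epsilon(z)=\sum_{r=1}^N\frac{a_r}{z-R_r}.
\end{equation}
The amplitudes $a_r$ are real and nonzero. The positions $R_r$ are real, distinct, and different from the $z_n$.

Close the $\cN=2L+1$ atoms with $|n|\le L$ into a ring. Its Hamiltonian $H_L$ is the sum of the diagonal matrix $\epsilon_n$ and the matrix $\sum_jt_{n-n'+j\cN}$. If every line is given a width $\delta>0$, the absorption at energy $\Omega$ is
\begin{equation}
A(\Omega)=-\frac1\pi\im\chi_L(E),\qquad
\chi_L(E)=\sum_{n,n'}\big[(E-H_L)^{-1}\big]_{nn'},\qquad E=\Omega+i\delta .
\end{equation}
We shall see that, as $L\to\infty$,
\begin{equation}\label{chi}
\chi_L(E)=\frac{\cN}{E-W}+\frac{\tau(E)}{(E-W)^2}+o(1).
\end{equation}
The first term is the line of the perfect chain, and the second is the wing. The result of \cite{Kozlov} is
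\begin{equation}\label{koz}
\tau=-i\pi\rho S,\qquad S=\sum_ra_r .
\end{equation}
It was obtained, at a physical level of rigor, for $t_m=Ve^{-|m|h/R}$, positive amplitudes, and energies inside the band, with lattice sums replaced by integrals \cite{KozlovMethod}. Outside the band the numerical spectra of \cite{Kozlov} followed (\ref{koz}) only on average. We prove the following.

\medskip\noindent
{\bf (i)} {\it For every interaction, density and set of defects, and every $E$ with $\delta>0$, the function $\tau$ is given exactly by formula (\ref{exact}) below.}

\medskip\noindent
{\bf (ii)} {\it Let all $a_r>0$. The mean $\bar\tau$ of $\tau$ over a common displacement of the defects through one lattice period equals $-i\pi\rho S$ exactly. Without averaging, the relative error of (\ref{koz}) in the continuum limit $\rho\to\infty$ is at most $\exp[-2\pi\rho(\eta-o(1))]$. Here $\eta>0$ is the distance from the real axis to the nearest root of $\epsilon(z)=E$. Both statements hold inside and outside the band. For one defect the spectrum is found in closed form and the exponent is attained.}

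\medskip\noindent
{\bf (iii)} {\it If amplitudes of both signs occur, then for every interaction even the averaged wing depends on the positions.}

\medskip\noindent
{\bf (iv)} {\it Take any infinite arrangement of positive defects whose amplitude per unit length is $\sigma$ in the sense of (\ref{dens}). For Lebesgue-almost every lattice $z_n=nh+s$, and then for all interactions and all $\delta>0$,
\begin{equation}\label{lor}
\lim_{L\to\infty}\frac{\chi_L(E)}{\cN}=\frac1{E-W+i\Gamma},\qquad\Gamma=\pi\sigma .
\end{equation}
If the positions form a Poisson process of concentration $c_0$, and the amplitudes are independent and identically distributed with finite variance and arbitrary signs, then (\ref{lor}) holds almost surely on any given lattice, with $\Gamma=\pi c_0\langle|a|\rangle$.}

\medskip
Some special cases and ingredients are known. For noninteracting atoms the first statement of (ii) amounts to Boole's identity \cite{Boole}. Aizenman and Warzel \cite{AW} proved that the value of a sum such as (\ref{eps}) at a single point has a Cauchy law under continuous shifts; see also \cite{NN}. We use their integration by parts and their passage to $z=i\infty$. In (iv), however, several sites must be treated jointly, and only lattice points are sampled. Equal, equally spaced defects give the Maryland model. The lattice Coulomb problem with one center and nearest-neighbor transfer was solved in \cite{Gallinar,Kvitsinsky}, and passing to momentum space for a $1/z$ potential is a classical device. Complex displacement of the coordinate is the idea of \cite{Kozlov}. It also underlies the reflectionless Kramers--Kronig media \cite{Horsley}, which become reflecting on a lattice \cite{Longhi}.

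\section{Scheme of the method}

The method is to replace the infinite system of equations on the lattice by $N$ first-order differential equations on the Brillouin zone.

We begin with (\ref{chi}). Let $G$ and $G_0$ be the Green's functions of the ring with and without defects. Then
$$G=G_0+G_0(\epsilon+\epsilon G\epsilon)G_0 .$$
The constant vector is an eigenvector of $G_0$ with eigenvalue $(E-W)^{-1}$. Hence (\ref{chi}) holds without remainder if $\tau$ is replaced by
$$\tau_L=\sum_{|n|\le L}\epsilon_n+\sum_{|n|,|n'|\le L}\epsilon_nG_{nn'}\epsilon_{n'} .$$
The first sum converges because $\epsilon_n+\epsilon_{-n}=O(n^{-2})$. For the second, extend $H_L$ by zero to $\ell^2({\mathbb Z})$. These self-adjoint operators are uniformly bounded and converge on each basis vector to the Hamiltonian $H$ of the infinite chain. Their resolvents therefore converge strongly. Since the sequence $\epsilon=(\epsilon_n)$ lies in $\ell^2$, we obtain (\ref{chi}) with
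\begin{equation}\label{tau}
\tau=\lim_{L\to\infty}\sum_{|n|\le L}\epsilon_n\psi_n,\qquad\psi=1+(E-H)^{-1}\epsilon .
\end{equation}
Equivalently, $\psi=1+G_0(\epsilon\psi)$, where $G_0$ now refers to the infinite perfect chain.

Introduce a column $u$ and two diagonal $N\times N$ matrices,
$$u_r=|a_r|^{1/2},\qquad J={\rm diag}({\rm sgn}\,a_r),\qquad\hat R={\rm diag}(R_r).$$
Put $y_r(n)=u_r\psi_n/(z_n-R_r)$. The sequence of columns $y(n)$ is square summable, $\epsilon_n\psi_n=u^TJy(n)$, and
\begin{equation}\label{y}
(z_n-\hat R)\,y(n)=u\,\big[1+(G_0\,u^TJy)_n\big].
\end{equation}
This equation is linear in $z_n$. Let $Y(k)=h\sum_ny(n)e^{-ikz_n}$, a locally square integrable function of period $2\pi\rho$. Under this transformation $z_n$ becomes $i\,d/dk$, and $G_0$ becomes multiplication by $1/(E-T(k))$. The constant sequence $1$ becomes $2\pi$ times the sum of Dirac masses at the multiples of $2\pi\rho$. Thus (\ref{y}) gives, in the sense of distributions,
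\begin{equation}\label{ode}
iY'=K(k)Y\quad(0<k<2\pi\rho),\qquad K(k)=\hat R+\frac{uu^TJ}{E-T(k)} .
\end{equation}
Since $K$ is continuous, $Y$ is continuously differentiable up to the ends of this interval. The Dirac mass gives the jump $Y(+0)-Y(-0)=-2\pi iu$.

Let $U(k)$ be the matrix solution of (\ref{ode}) with $U(0)=1$, and define the monodromy matrix
$$M=U(2\pi\rho).$$
By periodicity $Y(-0)=MY(+0)$, so that $(1-M)Y(+0)=-2\pi iu$.

Let us show that $1-M$ is invertible. For any solution of (\ref{ode}) we have $(Y^*JY)'=2\im(Y^*JKY)$. Integration gives, for any column $c$,
\begin{equation}\label{flux}
c^*Jc-(Mc)^*J(Mc)=2\delta\int_0^{2\pi\rho}\frac{|u^TJU(k)c|^2}{|E-T(k)|^2}\,dk .
\end{equation}
If the right side vanishes, then $u^TJU(k)c\equiv0$, and (\ref{ode}) gives $U(k)c=e^{-ik\hat R}c$. The exponentials $e^{-ikR_r}$ are linearly independent, so $c=0$. Hence (\ref{flux}) is strictly positive for $c\ne0$. It follows that {\it $M$ has no eigenvalue on the unit circle}. Moreover, $\|M\|<1$ if all amplitudes are positive, and $\|M^{-1}\|<1$ if all are negative.

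By Dirichlet's theorem the symmetric Fourier sums of $Y$ converge at $k=0$ to $[Y(+0)+Y(-0)]/2$. Substitution in (\ref{tau}) proves (i):
\begin{equation}\label{exact}
\boxed{\;\tau(E)=-i\pi\rho\;u^TJ\,(1+M)(1-M)^{-1}u\;}
\end{equation}
For positive amplitudes, (\ref{koz}) is this formula with $M$ replaced by zero.

\section{Calculation of the spectrum}

{\it The averaged wing.} The displacement $R_r\to R_r+s$ adds the scalar $s$ to $K$ and multiplies $M$ by $e^{-2\pi i\rho s}$. Let $P_<$ and $P_>$ be the spectral projectors of $M$ for the eigenvalues inside and outside the unit circle. Expand (\ref{exact}) in powers of $M$ on the range of $P_<$, and in powers of $M^{-1}$ on the range of $P_>$. Averaging over $0<s<h$ removes all nonzero powers and leaves
\begin{equation}\label{mean}
\bar\tau=-i\pi\rho\;u^TJ(P_<-P_>)u .
\end{equation}
The finitely many $s$ that put a defect on an atom do not affect the mean. If the amplitudes have one sign, then $J(P_<-P_>)=1$, and
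\begin{equation}\label{univ}
\bar\tau=-i\pi\rho\sum_r|a_r| .
\end{equation}
This proves the first statement of (ii).

\medskip
{\it The continuum limit.} Let all $a_r>0$. Since $u^Tu=S$, formula (\ref{exact}) gives
\begin{equation}\label{err}
\left|\frac{\tau}{-i\pi\rho S}-1\right|\le\frac{2\|M\|}{1-\|M\|}.
\end{equation}
By the continuum limit we mean $\rho\to\infty$ with $E$ and the defects fixed and with
$$b=\Big(\sum_mt_m^2\Big)^{1/2}\to0 .$$
For $t_m=Ve^{-|m|h/R}$ with $R$ and $2\rho VR$ fixed, $b^2=V^2\coth(h/R)=O(1/\rho)$.

Compare $K$ with the constant matrix $K_0=\hat R+uu^TJ/E$. The identity
$$\det(z-K_0)=\big(1-\epsilon(z)/E\big)\prod_r(z-R_r)$$
shows that the eigenvalues of $K_0$ are the roots $\zeta_j$ of $\epsilon(z)=E$. The imaginary part of this equation shows that all roots lie below the real axis, and that
\begin{equation}\label{eta}
\eta=\min_j(-\im\zeta_j)=\frac{\delta}{\max_j\sum_ra_r|\zeta_j-R_r|^{-2}} .
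\end{equation}
For each $\eta'<\eta$ there is thus a constant $C$, independent of $\rho$ and of the interaction, such that $\|e^{-ikK_0}\|\le Ce^{-\eta'k}$ for $k\ge0$. We also have
$$\|K(k)-K_0\|\le\frac{S|T(k)|}{\delta|E|},\qquad\int_0^{2\pi\rho}|T(k)|\,dk\le2\pi\rho b ,$$
the latter by the Schwarz inequality and Parseval's identity. Write
$$U(k)=e^{-ikK_0}-i\int_0^ke^{-i(k-k')K_0}\,[K(k')-K_0]\,U(k')\,dk'$$
and apply Gronwall's inequality to $e^{\eta'k}\|U(k)\|$. The result is
\begin{equation}\label{bound}
\|M\|\le C\exp\left[-2\pi\rho\left(\eta'-\frac{CSb}{\delta|E|}\right)\right].
\end{equation}
Since $b\to0$ and $\eta'<\eta$ is arbitrary, (\ref{err}) and (\ref{bound}) prove the error estimate in (ii). The position of $\Omega$ relative to the band has not been used.

\medskip
{\it One defect.} For $N=1$, $a_1=a>0$, equation (\ref{ode}) is scalar. In terms of the local Green's function of the perfect chain,
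$$g(E)=\frac1{2\pi\rho}\int_0^{2\pi\rho}\frac{dk}{E-T(k)},$$
we find, for any interaction,
\begin{equation}\label{one}
M=e^{-2\pi i\rho[R_1+ag(E)]},\qquad\tau=-\pi\rho a\,\cot\big(\pi\rho[R_1+ag(E)]\big).
\end{equation}
The relative error of (\ref{koz}) is now exactly $|2M/(1-M)|$. Here $\eta=a\delta/|E|^2$ and $|g-1/E|\le b/(\delta|E|)$. Therefore $|M|=\exp[-2\pi\rho(\eta+o(1))]$ in the continuum limit, which completes the proof of (ii).

Formula (\ref{one}) also gives the spectrum at $\delta\to0$. Outside the band it consists of sharp lines, at the energies where $\rho[R_1+ag(\Omega)]$ is an integer. Their strengths are $1/[\,|g'(\Omega)|(\Omega-W)^2]$.

To describe the interior of the band, take $t_m=Ve^{-|m|h/R}$ with $V>0$ (the term $t_0$ only shifts the energy). Then $T(k)=V\sinh(h/R)/[\cosh(h/R)-\cos kh]$. The band edges are $W_-=V\tanh(h/2R)$ and $W=V\coth(h/2R)$, and integration gives
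$$g(E)=\frac1E\left[1+\frac{V}{\sqrt{(E-W)(E-W_-)}}\right],$$
where the root behaves as $E$ at infinity. For $W_-<\Omega<W$ the wing at $\delta\to0$ is therefore
\begin{equation}\label{poisson}
A(\Omega)=\frac{\rho a}{(\Omega-W)^2}\;\frac{1-\mu^2}{1-2\mu\cos\varphi+\mu^2},
\end{equation}
$$\varphi=2\pi\rho\Big(R_1+\frac a\Omega\Big),\qquad
\mu=\exp\left[-\frac{2\pi\rho aV}{\Omega\sqrt{(W-\Omega)(\Omega-W_-)}}\right].$$
The first factor is Kozlov's wing, and the second is the complete lattice correction.

\medskip
{\it Amplitudes of both signs.} Choose the $R_r$ distinct modulo $h$, and put $\lambda=1/E$. The matrix $M$ is analytic near $\lambda=0$. Since $K-K_0=O(\lambda^2)$,
$$M=e^{-2\pi i\rho K_0}+O(\lambda^2).$$
At $\lambda=0$ its eigenvalues are simple. Up to $O(\lambda^2)$, its eigenvalues are thus $e^{-2\pi i\rho\zeta_r}$ and its spectral projectors are the projectors $P_r$ of $K_0$. Solving $\epsilon(z)=E$ near $R_r$ gives
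$$\zeta_r=R_r+a_r\lambda+a_rb_r\lambda^2+O(\lambda^3),\qquad b_r=\sum_{r'\ne r}\frac{a_{r'}}{R_r-R_{r'}} .$$
For $E=i\delta$ with large $\delta$, the $r$th eigenvalue of $M$ has modulus $1-2\pi\rho a_r/\delta+O(\delta^{-2})$. It lies inside the unit circle exactly when $a_r>0$. No eigenvalue can cross the circle, so the same holds for all large $|E|$ with $\im E>0$.

First-order perturbation theory gives $u^TJP_ru={\rm tr}\,(P_r\,dK_0/d\lambda)=d\zeta_r/d\lambda$. Inserting this in (\ref{mean}), we obtain
$$\bar\tau=-i\pi\rho\sum_r|a_r|(1+2b_r\lambda)+O(\lambda^2).$$
Pairs of equal sign cancel in $\sum|a_r|b_r$, and there remains
\begin{equation}\label{mixed}
\bar\tau=-i\pi\rho\left[\sum_r|a_r|+\frac{4D}{E}+O(|E|^{-2})\right],\qquad
D=\sum_{a_r>0>a_{r'}}\frac{a_ra_{r'}}{R_r-R_{r'}} .
\end{equation}
At any fixed $\delta$, the averaged wings of two arrangements with the same amplitudes therefore differ by $4\rho(D-D')\Omega^{-3}+O(\Omega^{-4})$. If both signs occur, $D$ is not constant, because it diverges when two defects of opposite sign approach each other. This proves (iii).

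\section{Calculation at a finite concentration of defects}

Now let there be infinitely many defects with $a_r>0$, finitely many in each bounded interval. Let $Q(x)$ be a step function with jumps $a_r$ at the points $R_r$. Our only assumption on the arrangement is that, for some $0<\kappa<1$,
\begin{equation}\label{dens}
|Q(x)-\sigma x|\le C(1+|x|)^{1-\kappa}\qquad\hbox{for all real }x.
\end{equation}
We understand (\ref{eps}) as the limit of sums over $|R_r|\le x$ as $x\to\infty$. Integration by parts shows that the tails tend to zero locally uniformly in $z$, and that the center of the summation interval is immaterial. So $\epsilon$ is meromorphic, and $\im\epsilon\le0$ in the upper half-plane. There the same integration by parts gives
$$\epsilon(z)=-i\Gamma-\int_{-\infty}^\infty\frac{Q(x)-\sigma x}{(z-x)^2}\,dx,\qquad\Gamma=\pi\sigma .$$
Using $(1+|x|)^{1-\kappa}\le(1+|z|)^{1-\kappa}+|x-{\rm Re}\,z|^{1-\kappa}$, we find
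\begin{equation}\label{far}
|\epsilon(z)+i\Gamma|\le C\,\frac{(1+|z|)^{1-\kappa}}{\im z},\qquad\im z>0 .
\end{equation}

Put $f(z)=1/(E-\epsilon(z))$ and $f_\infty=1/(E+i\Gamma)$. The function $f$ is analytic on the closed upper half-plane, where $|f|\le1/\delta$. Fix integers $m_1,\dots,m_p$, not necessarily distinct, and set
$$X_n(h,s)=\prod_{j=1}^pf\big((n+m_j)h+s\big)-f_\infty^p,\qquad
Z_L(h,s)=\frac1\cN\sum_{|n|\le L}X_n(h,s).$$
We first prove that
\begin{equation}\label{Z}
Z_L(h,s)\to0\quad\hbox{for almost all }(h,s),\ h>0,
\end{equation}
and then deduce the spectrum. Constants $C$ below may depend on $E$ and the $m_j$, but not on $L$, $n$ or $n'$.

\medskip
{\it Decorrelation of distant atoms.} The idea is to tilt the lattice in the complex plane about the midpoint of two atoms, so that one atom moves up and the other down.

Let $\Lambda=\lceil L^{1-\kappa/2}\rceil\le L$. Put $h=x_1$, $s=\Lambda x_2$, and let $\langle\cdot\rangle$ denote the mean over ${\bf x}=(x_1,x_2)\in{\mathbb R}^2$ with the weight $\gamma({\bf x})=e^{-(x_1^2+x_2^2)/2}/2\pi$. Take $|n|,|n'|\le L$ with $d=n-n'>4\max|m_j|$, and define
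$${\bf v}=\Big(\frac\Lambda L,\;-\frac{n+n'}{2L}\Big),\qquad
F({\bf x})=X_n(x_1,\Lambda x_2)\;\overline{X_{n'}(\bar x_1,\Lambda\bar x_2)} .$$
Replace a real ${\bf x}$ by ${\bf x}+\xi{\bf v}$ with $\im\xi\ge0$. The arguments of $f$ in the first and second factors acquire the imaginary parts
$$\Big(\frac d2+m_j\Big)\frac\Lambda L\im\xi\qquad\hbox{and}\qquad\Big(\frac d2-m_j\Big)\frac\Lambda L\im\xi .$$
Both are at least $(d\Lambda/4L)\im\xi$. Hence $F({\bf x}+\xi{\bf v})$ is bounded and analytic in $\xi$, and
$$I(\xi)=\int F({\bf x}+\xi{\bf v})\,\gamma({\bf x}+\xi{\bf v})\,d^2x$$
is analytic for $\im\xi>0$ and continuous up to the real axis. On the real axis it is constant, by a change of variables. Consequently $\langle X_n\overline{X_{n'}}\rangle=I(0)=I(i)$.

Since $|{\bf v}|^2\le2$, we have $|\gamma({\bf x}+i{\bf v})|\le e\,\gamma({\bf x})$. At $\xi=i$ the arguments of $f$ have modulus at most $CL(1+|{\bf x}|)$ and imaginary part at least $d\Lambda/4L$. We bound the second factor of $F$ by $2\delta^{-p}$. For the first we use $|f-f_\infty|\le|\epsilon+i\Gamma|/\delta^2$ and (\ref{far}). This gives
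\begin{equation}
\big|\langle X_n\overline{X_{n'}}\rangle\big|\le C\,\frac{L^{2-\kappa}}{\Lambda d}.
\end{equation}
Only $O(L)$ pairs have $|n-n'|\le4\max|m_j|$. Summation over all pairs yields, for $L\ge2$,
\begin{equation}\label{var}
\langle|Z_L|^2\rangle\le\frac CL+C\,\frac{L^{1-\kappa}\ln L}{\Lambda}\le CL^{-\kappa/2}\ln L .
\end{equation}

In (\ref{var}) the offset $s$ is spread over a length of order $\Lambda$. But a change of $s$ by $jh$ only renumbers the atoms, so
\begin{equation}\label{ren}
|Z_L(h,s+jh)-Z_L(h,s)|\le C|j|/L .
\end{equation}
Use this for $j=0,\dots,\Lambda-1$, average over $j$, and integrate over a triangle $\Delta=\{0<s<h<h_*\}$. Since $\gamma$ is bounded below on $\Delta$,
$$\int_\Delta|Z_L(h,s)|^2\,dh\,ds\le2\int_\Delta|Z_L(x_1,\Lambda x_2)|^2\,d^2x+C\frac{\Lambda^2}{L^2}\le CL^{-\kappa/2}\ln L .$$
The right side is summable along $L_j=j^q$ for an integer $q>2/\kappa$. Hence $Z_{L_j}\to0$ almost everywhere in $\Delta$. The $X_n$ are bounded and $L_{j+1}/L_j\to1$, so the whole sequence converges. As $h_*$ is arbitrary and (\ref{ren}) covers the remaining $s$, this proves (\ref{Z}).

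\medskip
{\it The line shape.} Outside a single null set of lattices, (\ref{Z}) holds for all lists $m_1,\dots,m_p$ and all $E=i\delta$ with rational $\delta$, and no atom lies on a defect. This set does not depend on the interaction.

Write $f_n=f(nh+s)$ for $|n|\le L$. For $\delta>\sum|t_m|$ the Green's function of the ring can be expanded in the transfer amplitudes:
\begin{equation}\label{series}
\frac{\chi_L}{\cN}=\sum_{p\ge1}\;\sum_{j_1,\dots,j_{p-1}}t_{j_1}\cdots t_{j_{p-1}}\;
\frac1\cN\sum_{|n|\le L}f_nf_{n+j_1}\cdots f_{n+j_1+\dots+j_{p-1}} .
\end{equation}
The indices are reduced modulo $\cN$. For fixed $j_1,\dots,j_{p-1}$ the reduction affects a bounded number of values of $n$, so the inner mean tends to $f_\infty^p$ by (\ref{Z}). It is also bounded by $\delta^{-p}$. By dominated convergence, (\ref{series}) tends to
$$\sum_{p\ge1}W^{p-1}f_\infty^p=\frac1{E-W+i\Gamma}.$$
The functions $\chi_L/\cN$ are analytic and bounded by $1/\im E$. Vitali's theorem extends the convergence to the whole upper half-plane, which proves (\ref{lor}).

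The trace of the Green's function is given by the closed paths in (\ref{series}). The same argument shows that $\cN^{-1}{\rm tr}\,(E-H_L)^{-1}\to g(E+i\Gamma)$. Thus the density of states is that of the Lloyd model.

\medskip
{\it Poisson defects of both signs.} Fix the lattice. The positive and negative defects form independent Poisson processes. Write $\epsilon=\epsilon_+-\epsilon_-$, where both sums have positive amplitudes. By the law of the iterated logarithm, each family almost surely satisfies (\ref{dens}) with any $\kappa<1/2$, and $\sigma_++\sigma_-=c_0\langle|a|\rangle$. Put $\Gamma=\pi(\sigma_++\sigma_-)$.

The Poisson process is mixing under translations. By the ergodic theorem, $Z_L$ therefore converges almost surely to $\Phi(s,s)-f_\infty^p$, where
$$\Phi(z,z')=\Big\langle\prod_{j=1}^p\frac1{E-\epsilon_+(z+m_jh)+\epsilon_-(z'+m_jh)}\Big\rangle$$
and the mean is now over the defects. For $\im z\ge0\ge\im z'$ every denominator has imaginary part at least $\delta$. So $\Phi$ is continuous in this region and analytic in its interior.

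The two families can be translated separately without changing their joint law. Hence $\Phi$ is invariant under real shifts of each argument and, being analytic, is constant. Taking $z=iy$, $z'=-iy$, $y\to\infty$ and using (\ref{far}), we find $\Phi=f_\infty^p$. Thus $Z_L\to0$ almost surely, and (\ref{series}) again gives (\ref{lor}). This completes the proof of (iv). In both cases the absorption per atom is
\begin{equation}\label{final}
\boxed{\;\lim_{L\to\infty}\frac{A(\Omega)}{\cN}=\frac1\pi\,\frac{\Gamma+\delta}{(\Omega-W)^2+(\Gamma+\delta)^2}\;}
\end{equation}

\section{Discussion}

For positive defects $\Gamma\cN$ is, to leading order, $\pi\rho$ times the total amplitude on the ring. The line and the wing of \cite{Kozlov} are therefore the first two terms in the expansion of (\ref{lor}) in $\Gamma$. The independence of the positions found there persists at any concentration and on the discrete lattice. The exceptional lattices in (iv) cannot be removed. For example, equal defects placed midway between all neighboring atoms give $\epsilon_n=0$ and do not broaden the line.

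For finitely many positive defects, the whole lattice correction is the series $-2\pi i\rho\sum_{m\ge1}u^TM^mu$. Its $m$th term describes $m$ passages through the Brillouin zone, a process absent from the continuum approximation. In the continuum limit the size of the correction is controlled by $\rho\eta$. For small $\delta$, formula (\ref{eta}) gives $\rho\eta\approx\delta/\max_j(h|\epsilon'(\zeta_j)|)$. The line width is thus compared with the step in transition energy between neighboring resonant atoms, and this step grows as $\Omega^2$ at large $|\Omega|$.

The one-defect solution displays the contrast between the interior and the exterior of the band reported in \cite{Kozlov}. In (\ref{poisson}) we have $\Omega\sqrt{(W-\Omega)(\Omega-W_-)}\le3\sqrt3\,W^2/16$, so
$$\mu\le\exp\left(-\frac{32\pi\rho aV}{3\sqrt3\,W^2}\right).$$
For the parameters of \cite{Kozlov}, namely $\rho=1$, $R=2$ and $2\rho VR=1$, this is less than $e^{-4.6a}$. If $a\ge1$, the lattice correction at $\delta\to0$ is below two percent throughout the band. At $\Omega=2$ with $\delta=0.02$ and $a=5$, on the other hand, (\ref{one}) gives $|M|>1/2$. There (\ref{koz}) survives as the mean (\ref{univ}).

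The order of limits matters. If $\delta\to0$ first, then $\mu$ tends to a positive value as $\rho\to\infty$ with $R$ and $2\rho VR$ fixed. Rapid oscillations of finite relative amplitude then remain even inside the band.

For $N\ge2$ we have not expressed $M$ in elementary functions, and the constant in (\ref{bound}) depends on the defects and on $E$. We have also not described the exceptional lattices of a given arrangement, which would be a natural next problem.

\begin{thebibliography}{99}
\bibitem{Dyson} F. J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).
\bibitem{Lloyd} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{GFP} D. R. Grempel, S. Fishman and R. E. Prange, Phys. Rev. Lett. {\bf 49}, 833 (1982).
\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) {\bf 159}, 157 (1985).
\bibitem{KozlovLloyd} G. G. Kozlov, The correlated Lloyd model: exact solution, arXiv:1402.5754.
\bibitem{Kozlov} G. G. Kozlov, Absorption spectrum of a one-dimensional chain with Frenkel's exciton under diagonal disorder represented by hyperbolic defects, arXiv:cond-mat/9806285.
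\bibitem{KozlovMethod} G. G. Kozlov, Method for calculating one-exciton absorption spectrum of space-restricted lattices, arXiv:cond-mat/9806261.
\bibitem{Boole} G. Boole, Phil. Trans. R. Soc. London {\bf 147}, 745 (1857).
\bibitem{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, arXiv:1312.7769.
\bibitem{NN} J. Najnudel and A. Nikeghbali, Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms, arXiv:2609.15862.
\bibitem{Gallinar} J.-P. Gallinar, Phys. Lett. A {\bf 103}, 72 (1984).
\bibitem{Kvitsinsky} A. A. Kvitsinsky, J. Phys. A {\bf 25}, 65 (1992).
\bibitem{Horsley} S. A. R. Horsley, M. Artoni and G. C. La Rocca, Nature Photonics {\bf 9}, 436 (2015).
\bibitem{Longhi} S. Longhi, Kramers--Kronig potentials for the discrete Schr\"odinger equation, arXiv:1709.09344.
\end{thebibliography}
\end{document}
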